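\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\S{\mathbb S}
\def\H{\mathcal H}
\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\oF{\overline{\mathcal F}}
\def\e{\epsilon}
\def\bs{\setminus}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\centerline{\Large\textbf{Uniqueness of minimal cones of codimension 1}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

We prove that for every $d\ge1$, every $d$-dimensional Almgren minimal cone in $\R^{d+1}$ is Almgren unique and topologically unique, for every coefficient group and in every ambient space $\R^n\supset\R^{d+1}$. For $d=2$ this is a theorem of X.~Liang, proved by treating the three cones of Taylor's list one by one. No such list is known for $d\ge3$, and our proof does not use one.

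The main step is a rigidity theorem: a soap film of codimension 1 in equilibrium, which coincides with a minimal cone outside a compact set, is equal to this cone. We also prove an upper semi-continuity property which needs no boundary regularity, and deduce that Almgren minimal cones of codimension 1 are topologically minimal.

\section{Introduction}

Almgren \cite{Al76} modelled soap films by closed sets whose Hausdorff measure cannot be lowered by a compactly supported Lipschitz deformation. The blow-up limits of these minimal sets are minimal cones, which therefore describe their singularities. This article is about whether a minimal cone is the only solution of the Plateau problem that it solves.

\subsection{Minimal cones, and known uniqueness results}

By Taylor \cite{Ta}, the 2-dimensional minimal cones in $\R^3$ are the planes, the $\Y$ sets and the $\T$ sets. Liang \cite{Li} introduced two notions of uniqueness, one among limits of deformations and one among topological competitors, and proved both for these three cones. Liang also proved uniqueness for $Y\times Y\subset\R^4$ \cite{YXY} and for certain almost orthogonal unions of 2-dimensional cones \cite{2T}. Recently Caselli and Lihn \cite{CL} showed that every 2-dimensional Almgren minimal set in the whole of $\R^3$ is one of Taylor's cones.

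All these results rely on the explicit geometry of the cones. In $\R^{d+1}$, $d\ge3$, the minimal cones are not classified. They include the cones over the $(d-1)$-skeletons of the regular simplex \cite{LM} and of the cube \cite{Br}, and curved cones such as the Simons cone. To our knowledge no general uniqueness theorem was available for them.

\subsection{About uniqueness in codimension 1}

Our main result (Theorem \ref{main}) is the following.

\smallskip
\emph{Every Almgren minimal cone of dimension $d\ge1$ in $\R^{d+1}$ is Almgren unique and $G$-topologically unique in $\R^n$, for all $n\ge d+1$ and all abelian groups $G\ne0$.}
\smallskip

A competitor with the same measure as the cone $K$ is itself minimal, and equals $K$ outside a ball. So the point is to show that such a set $E$ is equal to $K$. We prove this even when $E$ is only stationary, provided that its singularities of codimension 1 are triple junctions (Theorem \ref{rigid}).

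For area minimizing currents, statements of this kind follow from unique continuation, as in Morgan \cite{Mo}. Unique continuation fails across triple junctions (see \cite{BM}). For instance, take a regular hexagon centred at the origin, together with the six outward radial half lines issued from its vertices. This network is stationary and coincides with a cone outside a disk, but it is not a cone. For planar trees such behavior is excluded by a theorem of Oblakov \cite{Ob}.

The hexagon is not minimal because one side of its bounded cell can be removed. In higher dimensions there is no evident reason for $E$ to bound a cell, and the idea of the proof is to produce one. Let $N$ be the union of the sheets of $E$ that are not pieces of cones, and let $D$ be the star-shaped hull of $N$. The condition of $120^\circ$ angles forces, roughly,
\be\label{idea}
\H^d(\partial D)\le\H^d(K\cap D).
\ee
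But $K\cap D$ can be pushed into $\partial D$ while missing an open part of it, and this contradicts minimality. Since $\partial D$ may be irregular, we actually work with a Lipschitz envelope of $N$. This device is borrowed from the sup-convolutions of viscosity theory \cite{CIL}.

We do not settle the question for $d$-dimensional cones that span a space of dimension larger than $d+1$, such as the products in \cite{HLZ}.

\subsection{Upper semi-continuity, and the organization of the paper}

Almgren uniqueness refers to Hausdorff limits of deformations, so one has to know that such limits cannot have smaller measure. Theorem 4.1 of \cite{Li} gives this under a regularity assumption on the boundary trace, which is not known to hold for general cones. For sets that are minimal in the whole space we need no such assumption (Theorem \ref{usc}). It follows that Almgren minimal cones of codimension 1 are topologically minimal (Theorem \ref{top}), and that their products with a line are minimal (Corollary \ref{prod}). This answers, in codimension 1, a question recalled in the introduction of \cite{Li}.

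Section 2 contains definitions and the regularity results that we quote. Section 3 defines uniqueness and makes two reductions. Section 4 treats upper semi-continuity. The rigidity and uniqueness theorems are proved in Section 5.

\section{Definitions and preliminaries}

\subsection{Notation}

$\H^d$ is the $d$-dimensional Hausdorff measure, and $B_r$ is the open ball of radius $r$ centred at the origin. A cone is a closed set, different from $\{0\}$, which is invariant under $x\mapsto tx$ for all $t>0$.

In $\R^{d+1}$, $\S$ is the unit sphere and $\pi(x)=x/|x|$. On $\S$, $\dist$ is the geodesic distance and a cap is an open geodesic ball. The graph of a function $u$ defined on a part of $\S$ is the set of points $e^{u(\omega)}\omega$. ``Above the graph'' means farther from the origin on the same ray.

Numbered statements of \cite{Li} refer to its arXiv version of 2018.

\subsection{Basic definitions about minimal sets}

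Let $0<d<n$. A \emph{deformation in the closed ball $B$} is a Lipschitz map $\varphi:\R^n\to\R^n$ with $\varphi(B)\subset B$ and $\varphi=id$ outside $B$. Any Lipschitz map equal to the identity outside a compact set is a deformation in some ball.

\begin{defn}
A closed set $E\subset\R^n$ of locally finite $\H^d$ measure is \emph{Almgren minimal} if $\H^d(E\bs\varphi(E))\le\H^d(\varphi(E)\bs E)$ for every deformation $\varphi$.
\end{defn}

We shall use minimality in the following form. If $H$ is compact and $\varphi(E)\subset(E\bs H)\cup A$ up to an $\H^d$-null set, then
\be\label{min}
\H^d(E\cap H)\le\H^d(E\cap A)+\H^d(E\bs\varphi(E))\le\H^d(E\cap A)+\H^d(A\bs E)=\H^d(A).
\ee

Let $E^*$ be the closed support of the restriction of $\H^d$ to $E$. The set $E$ is \emph{reduced} if $E=E^*$. We have $\H^d(E\bs E^*)=0$, and $E^*$ is minimal whenever $E$ is. Minimal cones are always assumed to be reduced.

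We denote by $\oF(E,B)$ the class of local Hausdorff limits of sequences $\varphi_k(E)$, where the $\varphi_k$ are deformations in $B$.

\begin{defn}[\cite{topo}]
Let $G\ne0$ be an abelian group. A closed set $F$ is a \emph{$G$-topological competitor} of $E$ in the closed ball $B$ if $F\bs B=E\bs B$, and every Euclidean $(n-d-1)$-sphere in $\R^n\bs(B\cup E)$ that is non-zero in $H_{n-d-1}(\R^n\bs E;G)$ is non-zero in $H_{n-d-1}(\R^n\bs F;G)$. The set $E$ is \emph{$G$-topologically minimal} if $\H^d(E\cap B)\le\H^d(F\cap B)<\infty$ or $\H^d(E\cap B)<\H^d(F\cap B)=\infty$ for all such $B$ and $F$.
\end{defn}

When $n=d+1$ the group plays no role. The condition then says that two points outside $B$ which are separated by $E$ are also separated by $F$.

We quote two facts from \cite{topo} (Propositions 3.7 and 3.18; see also \cite{Li}, Proposition 2.7 and Remark 2.11).

$1^\circ$ The image of a closed set by a deformation is a $G$-topological competitor of this set, in a larger ball.

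$2^\circ$ A set which is Almgren (resp.\ $G$-topologically) minimal in $\R^m$ remains so in $\R^n\supset\R^m$.

\subsection{Regularity results for minimal sets}

A reduced Almgren minimal set $E$ is rectifiable \cite{Al76,DS}, and it is \emph{stationary}:
\be\label{stat}
\int_E\dv_{T_xE}X\,d\H^d=0\quad\text{for all }X\in C^1_c(\R^n;\R^n).
\ee

\begin{defn}\label{plateau}
A \emph{Plateau hypersurface} is a reduced, closed, stationary set $E\subset\R^{d+1}$ of locally finite $\H^d$ measure, which is a disjoint union $E_P\cup E_Y\cup E_T$ with the following properties.

$1^\circ$ Near each point of $E_P$, $E$ is a real analytic minimal hypersurface.

$2^\circ$ Near each point of $E_Y$, $E$ is the union of three $C^1$ hypersurfaces with boundary $\Sigma_1,\Sigma_2,\Sigma_3$, which meet only along their common boundary $\Gamma\subset E_Y$. The sets $\Sigma_i\bs\Gamma$ are connected and lie in $E_P$. The unit conormals $\nu_i$ of $\Gamma$, pointing into $\Sigma_i$, satisfy $\nu_1+\nu_2+\nu_3=0$.

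$3^\circ$ $E_T$ is closed and $\H^{d-1}(E_T)=0$.
\end{defn}

\begin{thm}[Almgren, Allard, Simon]\label{reg}
Every reduced Almgren minimal set of dimension $d$ in $\R^{d+1}$ is a Plateau hypersurface.
\end{thm}

This combines the following known results. Tangent cones of $E$ are reduced minimal cones, with multiplicity one (\cite{DJT}, Lemmas 3.3 and 3.12 and Proposition 7.31). Outside a set of Hausdorff dimension at most $d-2$, which is empty if $d=1$, some tangent cone has the form $C\times\R^{d-1}$ (Almgren's stratification, see \cite{Wh97}). Then $C$ is a line, or three half lines at $120^\circ$ (\cite{DJT}, Sections 8 and 10). In the first case Allard's theorem \cite{All} gives $1^\circ$. In the second case Simon's theorem \cite{Si} gives $2^\circ$, with $C^{1,\alpha}$ pieces; see also \cite{CES}.

\section{Uniqueness: definitions and properties}

\begin{defn}[cf.\ \cite{Li}, Definition 3.1]
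Let $E$ be a reduced Almgren minimal set in $\R^n$. Consider the implication
\be\label{uniq}
\H^d(F\cap B)\le\H^d(E\cap B)\ \Longrightarrow\ F^*=E.
\ee

$1^\circ$ $E$ is \emph{Almgren unique} if \eqref{uniq} holds for every closed ball $B$ and every $F\in\oF(E,B)$.

$2^\circ$ $E$ is \emph{$G$-topologically unique} if it is $G$-topologically minimal, and \eqref{uniq} holds for every closed ball $B$ and every $G$-topological competitor $F$ of $E$ in $B$.
\end{defn}

Limits of deformations in a bounded domain belong to $\oF(E,B)$ for a large ball $B$, so $1^\circ$ gives uniqueness in every bounded domain. In $2^\circ$, homology is computed in the whole space.

\begin{pro}\label{compet}
Let $\mathcal C(B)$ denote either $\oF(E,B)$ or the class of $G$-topological competitors of $E$ in $B$. Suppose that for every $B$, the set $E$ minimizes $\H^d(\,\cdot\cap B)$ in $\mathcal C(B)$. If $F\in\mathcal C(B)$ and $\H^d(F\cap B)\le\H^d(E\cap B)$, then $F^*$ is Almgren minimal in $\R^n$.
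\end{pro}

\begin{proof}
Let $\varphi$ be a deformation. In both cases $\varphi(F)\in\mathcal C(B')$ for a large ball $B'\supset B$. Hence $\H^d(\varphi(F)\cap B')\ge\H^d(E\cap B')\ge\H^d(F\cap B')$. So $F$ is Almgren minimal, and so is $F^*$.
\end{proof}

\begin{pro}[Ambient dimension]\label{amb}
Let $E$ be a reduced Almgren minimal set in $\R^n=\R^m\times\R^{n-m}$, $m>d$, which is contained in $\R^m$ outside a ball. Then $E\subset\R^m$, and $E$ is Almgren minimal in $\R^m$.
\end{pro}

\begin{proof}
Let $x''$ be the component of $x$ in $\R^{n-m}$. It vanishes on $E$ outside a ball. So after a cut-off we may use $X=x''$ and $X=|x''|^2x$ in \eqref{stat}. The first field shows that the tangential derivative of $x''$ vanishes almost everywhere on $E$. The second then gives $d\int_E|x''|^2=0$. As $E$ is reduced, $E\subset\R^m$. Finally, every deformation of $\R^m$ extends to a deformation of $\R^n$.
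\end{proof}

\section{Upper semi-continuity}

\subsection{Limits of deformations}

In this subsection the codimension is arbitrary.

\begin{thm}[upper semi-continuity]\label{usc}
Let $E$ be an Almgren minimal set of dimension $d$ in $\R^n$, $B$ a closed ball, and $F$ a closed set with $F\bs B=E\bs B$. Suppose that for every open set $V\supset F\cap B$ there is a deformation $\varphi$ such that
\be\label{near}
\H^d\big(\varphi(E)\bs(F\cup V)\big)=0.
\ee
Then $\H^d(E\cap B)\le\H^d(F\cap B)$. In particular this inequality holds for all $F\in\oF(E,B)$.
\end{thm}

The proof rests on an almost retraction. Constructions of this type go back to Almgren \cite{Al76}; see also \cite{GD03}, \cite{Fv} and \cite{Li}. We prove the version that we need, in which the set is not assumed to be rectifiable.

\begin{lem}\label{retr}
Let $C\subset A\subset\R^n$ be compact, with $\H^d(A)<\infty$. Let $U\supset C$ be bounded and open, and let $\e>0$. Then there are a Lipschitz map $g$, equal to the identity outside $U$, and an open set $V\supset C$, such that $\H^d(g(A\cup V))\le\H^d(A)+\e$.
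\end{lem}

\begin{proof}
Let $\tau>0$ be small. The constants in $O(\tau)$ depend only on $n$ and $\H^d(A)$. Split $C$ into a rectifiable part $C_r$ and a purely unrectifiable part $C_u$.

\emph{Step 1: flattening the rectifiable part.} At almost every point of $C_r$, the blow-ups of the restriction of $\H^d$ to $A$ converge to $\H^d$ on a plane. By Vitali's theorem there are finitely many disjoint closed balls $D_j\subset U$, of radii $r_j$, and $d$-planes $P_j$ through their centres, such that $\H^d(C_r\bs\bigcup D_j)<\tau$ and
$$\H^d(P_j\cap D_j)\le(1+\tau)\H^d(A\cap D_j),\qquad \H^d(A\cap D_j\bs T_j)\le4d\tau\,\H^d(A\cap D_j).$$
Here $T_j=\{|x'|<(1-3\tau)r_j,\ |x''|<\tau r_j\}$, where $x'$ and $x''$ are the components along $P_j$ and $P_j^\perp$, measured from the centre of $D_j$.

Set $g_1(x)=x-(1-\dist(x,T_j)/\tau r_j)_+\,x''$ in $D_j$, and $g_1=id$ elsewhere. This map is 3-Lipschitz, and sends $D_j$ into $D_j$ and $T_j$ into $P_j$. The compact sets
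$$A'=g_1\big(A\bs\textstyle\bigcup T_j\big)\cup\bigcup(P_j\cap D_j),\qquad C'=g_1\big(C\bs\bigcup T_j\big)\subset A'\cap U$$
satisfy $\H^d(A')\le\H^d(A)+O(\tau)$ and $\H^d(C'\bs C_u)=O(\tau)$.

Choose an open set $U'$, $C'\subset U'\subset U$, with $\H^d(A'\cap U'\bs C')<\tau$. Then the set $X=(A'\cap U')\bs(C'\cap C_u)$ has measure $O(\tau)$.

\emph{Step 2: sending the rest to a grid.} By the Besicovitch--Federer projection theorem (\cite{Fe}, Section 3.3), we can choose orthonormal coordinates in which $C_u$ has a null projection on every coordinate $d$-plane. Let $\chi:\R^n\to[0,1]$ be Lipschitz, supported in $U'$ and equal to 1 near $C'$. Fix $s>0$ with $s\operatorname{Lip}\chi\le1$.

For $0<\lambda<1$, let $\theta:\R\to\R$ rise linearly from $0$ to $s$ on $[0,\lambda s]$, be constant on $[\lambda s,s]$, and satisfy $\theta(t+s)=\theta(t)+s$. For $a\in[0,s]^n$ set
$$\Phi(x)=\big(a_i+\theta(x_i-a_i)\big)_{i\le n},\qquad g_2=id+\chi\,(\Phi-id),$$
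and $J(x)=\{i:x_i-a_i\in[0,\lambda s]+s\mathbb Z\}$.

The space is divided into countably many boxes on which $J(x)$ is a constant set $J$. On such a box, the $i$-th component of $g_2$ is $3$-Lipschitz if $i\notin J$, and $3/\lambda$-Lipschitz if $i\in J$. So the image of a subset of diameter $r$ is covered by $(2/\lambda)^{|J|}$ cubes of side $3r$. Hence
$$\H^d(g_2(X))\le c(n)\int_X\lambda^{-|J(x)|}\,d\H^d(x).$$
Choose $a$ uniformly at random. For each $x$ the mean of $\lambda^{-|J(x)|}$ is at most $2^n$. So $\H^d(g_2(X))=O(\tau)$ with probability at least $\frac12$, whatever the value of $\lambda$.

The projection of $C'$ to each coordinate torus $(\R/s\mathbb Z)^{d+1}$ is a compact Lebesgue null set. Therefore the probability that $|J(x)|>d$ for some $x\in C'$ tends to 0 with $\lambda$. So we can fix $\lambda$ and $a$ such that $\H^d(g_2(X))=O(\tau)$ and $|J|\le d$ on $C'$.

The set $\{|J|\le d\}$ is open, and $\Phi$ maps it into the $d$-skeleton of the grid $a+s\mathbb Z^n$. On each of its boxes, $\Phi$ factors through the projection on a coordinate $d$-plane. Thus $\H^d(g_2(C'\cap C_u))=0$. The skeleton has locally finite measure and $g_2(C')$ is compact, so $C'$ has an open neighborhood $V'$ with $\H^d(g_2(V')\bs g_2(C'))<\tau$.

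Take $g=g_2\circ g_1$ and $V=g_1^{-1}(V')\cup\bigcup T_j$. Then $g(A\cup V)\subset g_2(A'\cup V')$, and this set has measure at most $\H^d(A')+\H^d(g_2(X))+\tau\le\H^d(A)+O(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{usc}]
We may assume that $\H^d(F\cap B)<\infty$. Let $U\supset B$ be an open ball. Apply Lemma \ref{retr} to $C=F\cap B$ and $A=F\cap\overline U$, and let $\varphi$ satisfy \eqref{near} for the resulting set $V$. Up to a null set, $g(\varphi(E))\subset(E\bs\overline U)\cup g(A\cup V)$. By \eqref{min},
$$\H^d(E\cap\overline U)\le\H^d(F\cap\overline U)+\e.$$
Let $\e\to0$, and subtract the measure of the common part $E\cap\overline U\bs B$.

If $F\in\oF(E,B)$ is the limit of the sets $\varphi_k(E)$, then $\varphi_k(E)\subset F\cup V$ for $k$ large, so \eqref{near} holds.
\end{proof}

\subsection{Topological minimality}

The next proof uses the fact that graphs cannot be knotted or linked in $\R^n$ when $n\ge4$. The principle that homology suffices to build competitors of dimension at least 3 is due to White \cite{Wh83}. Deformations built from a curve in the complement of a minimal set also appear in \cite{CL}.

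\begin{thm}\label{top}
Every Almgren minimal cone $K$ of codimension 1 in $\R^n$ is topologically minimal.
\end{thm}

\begin{proof}
For $n\le3$, $K$ is a line, a plane, a $\Y$ set or a $\T$ set, and the result is known (\cite{LM}, and \cite{Li}, Section 5). Assume that $n\ge4$. Let $F$ be a topological competitor of $K$, say in $\overline B_1$. We check the hypothesis of Theorem \ref{usc} with $B=\overline B_4$.

Let $V\supset F\cap\overline B_4$ be open. Take a grid of closed cubes, of diameter less than $\frac1{10}$, so fine that each cube meeting $F\cap\overline B_4$ lies in $V$. Let $\Q$ be the family of cubes that meet $\overline B_3$ and miss $F$. Call an $(n-1)$-face \emph{shared} if it belongs to two cubes of $\Q$. Let $\G$ be the graph whose vertices are the centres of the cubes of $\Q$, and whose edges are the segments joining two centres across a shared face. Then $\G\cap F=\emptyset$.

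\emph{Step 1: there is a bi-Lipschitz homeomorphism $h$, equal to the identity outside $B_2$, such that $h(\G)\cap K=\emptyset$.}

Call a vertex \emph{free} if it lies in $B_{3/2}$, and \emph{fixed} otherwise. Fixed vertices, and edges between them, miss $\overline B_1\cup F$, hence they miss $K$. Since $F$ is a competitor, all the fixed vertices of a given component of $\G$ lie in one component $\Omega$ of $\R^n\bs K$. If there is no fixed vertex, choose $\Omega$ arbitrarily.

As $K$ is a cone, $\Omega\cap B_2$ is connected. Send the free vertices of this component of $\G$ into $\Omega\cap B_2$, and send each edge with a free endpoint to a polygonal path in $\Omega\cap B_2$. Subdivide these edges accordingly, and declare the new vertices free. We obtain a map $\iota:\G\to\R^n\bs K$ which is affine on edges and does not move the fixed vertices.

Set $\iota_t(p)=(1-t)p+t\iota(p)$. We claim that after a small perturbation of the images of the free vertices, $\iota_t$ is injective for all $t\in[0,1]$. Indeed, suppose that $\iota_t(p)=\iota_t(q)$ with $p\ne q$. Then $t>0$, and some free vertex $w$ has different barycentric coordinates in $p$ and in $q$. The equation expresses $\iota(w)\in\R^n$ as a smooth function of the images of the other vertices and of the three parameters $p,q,t$. As $n>3$, this happens only for a null set of choices.

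By compactness the maps $\iota_t$ are uniformly bi-Lipschitz. Define $X_t(\iota_t(p))=\iota(p)-p$ for $p\in\G$, and $X_t=0$ outside $B_2$. The moving edges stay in a compact subset of $B_2$, so these fields are uniformly Lipschitz. Extend them to $\R^n$ by McShane's formula, which is continuous in $t$. The flow of $X_t$ at time 1 is the required map $h$.

\emph{Step 2: projection.} The set $K'=h^{-1}(K)$ misses $\G$, and equals $F$ outside $B_2$. In each cube of $\Q$, project $K'$ radially from the centre to the boundary. The image misses the centres of the shared faces, so we can then project it radially, inside each shared face, to the boundary of that face. The centres of projection are at positive distance from the sets being projected. Hence these maps extend to deformations. Let $\varphi$ be their composition with $h^{-1}$.

A point of $K'$ that lies in no cube of $\Q$ is not moved. Either it lies outside $B_2$, and so in $F$, or it lies in a cube that meets $F\cap\overline B_4$, and so in $V$.

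A cube of $\Q$ that meets $K'$ meets $B_2$. Each of its faces that is not shared therefore belongs to a cube that meets $F\cap\overline B_4$, and lies in $V$.

Thus $\varphi(K)$ is contained in the union of $F$, $V$ and the $(n-2)$-skeleton of the grid. This proves \eqref{near}.
\end{proof}

\begin{cor}\label{prod}
If $K$ is an Almgren minimal cone of codimension 1, then so is $K\times\R^m$.
\end{cor}

\begin{proof}
Let $F$ be the image of $K\times\R^m$ by a deformation. It is a topological competitor of $K\times\R^m$. So all the slices $F_y=\{x:(x,y)\in F\}$ are topological competitors of $K$ in a fixed ball $B$. By Theorem \ref{top}, $\H^d(F_y\cap B)\ge\H^d(K\cap B)$. Integrate in $y$ over a large ball, and apply the coarea formula to the rectifiable set $F$.
\end{proof}

\section{Uniqueness properties for minimal cones of codimension 1}

\begin{thm}[rigidity]\label{rigid}
Let $E\subset\R^{d+1}$ be a Plateau hypersurface which coincides with a cone $K$ outside a compact set. If $E$ or $K$ is Almgren minimal, then $E=K$.
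\end{thm}

\begin{thm}[uniqueness]\label{main}
Let $d\ge1$, and let $K$ be a $d$-dimensional Almgren minimal cone in $\R^{d+1}$. Then $K$ is Almgren unique and $G$-topologically unique in $\R^n$, for all $n\ge d+1$ and all abelian groups $G\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{rigid}]
By Theorem \ref{top} and the facts quoted in Section 2.2, $K$ is Almgren minimal and $G$-topologically minimal in $\R^n$. By Theorem \ref{usc}, it also minimizes the measure in $\oF(K,B)$ for every $B$.

Let $F$ be a competitor of either kind in $B$, with $\H^d(F\cap B)\le\H^d(K\cap B)$. By Propositions \ref{compet} and \ref{amb}, $F^*$ is an Almgren minimal set in $\R^{d+1}$. It is a Plateau hypersurface by Theorem \ref{reg}, and it equals $K$ outside $B$. Theorem \ref{rigid} gives $F^*=K$.
\end{proof}

The rest of the section proves Theorem \ref{rigid}. After a dilation we may assume that $E\bs B_1=K\bs B_1$. Set $L=K\cap\S$. Integrals over $L$, or over a hypersurface of $\S$, are taken with respect to $\H^{d-1}$. Other integrals on $\S$ are taken with respect to $\H^d$.

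Outside $\overline B_1$, the cone $K$ is a smooth hypersurface up to an $\H^d$-null set. So the coarea formula shows that $\H^{d-1}(L)<\infty$, and that on $K$ we have $d\H^d=r^{d-1}dr\,d\H^{d-1}(\omega)$ in polar coordinates.

\subsection{An inequality on the sphere}

For a Lipschitz function $f\ge0$ on $\S$, set
$$\mathcal A(f)=\int_\S\sqrt{f^2+d^{-2}|\nabla f|^2}.$$
When $f>0$, this is the area of the boundary of the domain $\{r\omega:r^d<f(\omega)\}$. The next proposition is the only place where the proof of Theorem \ref{rigid} uses minimality.

\begin{pro}\label{bubble}
Let $O$ be a cap which is smaller than a hemisphere and disjoint from $L$. Then for every Lipschitz function $f\ge0$ on $\S$,
\be\label{bub}
\frac1d\int_Lf+\int_Of\le\mathcal A(f).
\ee
\end{pro}

\begin{proof}
Let $E'$ be one of the sets $E$, $K$ which is Almgren minimal. By approximation we may assume that $f>0$. Write $O=\{\omega\in\S:\omega\cdot a>c\}$, with $|a|=1$ and $0<c<1$. Let $t$ be so large that $\rho=(tf)^{1/d}$ satisfies $c\min\rho>1$. The map $h(x)=\rho(\pi(x))x$ is bi-Lipschitz. Set $D=h(\overline B_1)$.

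Consider the convex set $C=\{x\in\overline B_1:x\cdot a>c\}$. For $x\in C$ we have $|h(x)|>1$ and $\pi(x)\in O$. So $C$ misses $h^{-1}(E')$.

Choose $q$ in the interior of $C$. Let $p$ be the radial projection from $q$ to $\S$ in $\overline B_1$, and the identity outside. Modify $p$ near $q$ to make it Lipschitz. Let $x\in h^{-1}(E')\cap\overline B_1$. If $p(x)$ were in $O$, we would have $x\in[q,p(x)]\subset C$, which is impossible. So the deformation $h\circ p\circ h^{-1}$ sends $E'\cap D$ into $h(\S\bs O)$. By \eqref{min},
$$\frac1d\int_L(tf-1)\le\H^d(E'\cap D)\le\H^d(h(\S\bs O))\le t\mathcal A(f)-t\int_Of.$$
Divide by $t$ and let $t\to\infty$.
\end{proof}

\subsection{Subsolutions}

For Lipschitz functions $u$ and $\phi$ on an open set $U\subset\S$, with $\phi$ compactly supported, set
$$I(u,\phi)=\int_U\xi(\nabla u)\cdot\nabla\phi+\frac{d\,\phi}{\sqrt{1+|\nabla u|^2}},\qquad\xi(p)=\frac p{\sqrt{1+|p|^2}}.$$
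The graph of $u$ has area $\int e^{du}\sqrt{1+|\nabla u|^2}$, and $I(u,\phi)$ is the first variation of this area in the direction $e^{-du}\phi$. So the graph is a minimal hypersurface exactly when $I(u,\cdot)=0$. Note that $I$ does not change when a constant is added to $u$, nor under rotations.

We call $u$ a \emph{subsolution} if $I(u,\phi)\le\int_L\phi$ for all such $\phi\ge0$. By partitions of unity this is a local property. The following lemma is standard.

\begin{lem}\label{sup}
The supremum $u$ of a uniformly bounded, uniformly Lipschitz family of subsolutions on $U$ is a subsolution.
\end{lem}

\begin{proof}
First take two subsolutions $u_1,u_2$, and set $\theta=\min(1,(u_1-u_2)_+/\e)$. Test $u_1$ with $\theta\phi$ and $u_2$ with $(1-\theta)\phi$, and add. The term
$$\int\phi\,\big(\xi(\nabla u_1)-\xi(\nabla u_2)\big)\cdot\nabla\theta$$
is non-negative, because $\xi$ is monotone, so it can be dropped. Letting $\e\to0$ shows that $\max(u_1,u_2)$ is a subsolution.

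In general, $u$ is the uniform limit of an increasing sequence $u_k$ of finite maxima. Let $\e_k=\sup(u-u_k)$. Testing $u_k$ with $\phi\,(u_k-u+\e_k)\ge0$ gives
$$\int\phi\,\xi(\nabla u_k)\cdot\nabla(u_k-u)\le C\e_k.$$
Also $\int\phi\,\xi(\nabla u)\cdot\nabla(u_k-u)\to0$, by weak convergence. Since $\xi$ is strongly monotone on bounded sets, $\int\phi|\nabla u_k-\nabla u|^2\to0$. So $\nabla u_k\to\nabla u$ in $L^2_{loc}$, and the inequality passes to the limit.
\end{proof}

\subsection{The non-radial part of $E$}

A \emph{sheet} is a connected component of $E_P$. It is \emph{radial} if $x\in T_xE$ at all its points. Let $N$ be the closure of the union of the non-radial sheets. Sheets are open in $E$, so $N$ misses the radial sheets. By analyticity, every sheet that has a point outside $\overline B_1$ is radial. Hence $N$ is a compact subset of $\overline B_1$.

\begin{lem}\label{ray}
Let $z\ne0$ be such that the half line $\{tz:t\ge1\}$ misses $N$. Then $z\in E$ if and only if $\pi(z)\in L$.
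\end{lem}

\begin{proof}
Fix $T>1$ with $T|z|>1$. Let $\phi\ge0$ be a smooth function supported in a small ball around $z$, with $\phi(z)>0$, and set $\phi_t(x)=\phi(x/t)$. If the ball is small enough, the support of $\phi_t$ misses $N$ for $1\le t\le T$. So $x\in T_xE$ at almost every point of $E$ in this support. By \eqref{stat} with $X=\phi_t(x)x$,
$$\frac{\partial}{\partial t}\Big(t^{-d}\int_E\phi_t\Big)=-t^{-d-1}\int_E(d\,\phi_t+x\cdot\nabla\phi_t)=0.$$
Since $E$ is closed and reduced, and the ball is arbitrarily small, $z\in E$ if and only if $Tz\in E$. The latter means that $\pi(z)\in L$.
\end{proof}

Call a point $x\in E_Y$ \emph{transverse} if $x\notin T_x\Gamma$, with the notation of Definition \ref{plateau}. In this case let $e=e(x)$ be the normalized orthogonal projection of $x$ on the 2-plane $(T_x\Gamma)^\perp$. This plane also contains $\nu_1,\nu_2,\nu_3$, and $x$ is tangent to $\Sigma_i$ if and only if $e=\pm\nu_i$.

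A transverse point is a \emph{ridge point} if, after renumbering, $\Sigma_3\bs\Gamma$ lies in a radial sheet and $e=\nu_3$. If $\Sigma_3\bs\Gamma$ lies in a radial sheet, then $e=\pm\nu_3$ at all transverse points of $\Gamma$. So the ridge points form an open and closed subset of the set of transverse points.

\begin{lem}\label{junction}
Let $x\in E_Y$ be transverse. Suppose that either

{\rm(a)} $e\notin\{\nu_1,\nu_2,\nu_3\}$, and the numbering is such that $e$ lies in the $120^\circ$ sector between $\nu_1$ and $\nu_2$; or

{\rm(b)} $x$ is a ridge point.

Then near $x$ the set $\Sigma_1\cup\Sigma_2$ is contained in $N$, and is the graph of a Lipschitz function $\psi$ on a cap centred at $\pi(x)$. The set $\Sigma_3\bs\Gamma$ lies below this graph in case {\rm(a)}, and above it in case {\rm(b)}. With $\gamma=\pi(\Gamma)$,
\be\label{flux}
I(\psi,\phi)=\int_\gamma(\nu_3\cdot e)\,\phi.
\ee
\end{lem}

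\begin{proof}
In both cases $\nu_1$ and $\nu_2$ lie strictly on opposite sides of the line $\R e$. So $x$ is tangent to neither $\Sigma_1$ nor $\Sigma_2$, and both lie in $N$. Near $x$, the map $\pi$ sends them diffeomorphically onto the two sides of the $C^1$ hypersurface $\gamma$ of $\S$. This defines $\psi$, which is $C^1$ up to $\gamma$ from each side.

The set $\Sigma_3\bs\Gamma$ is connected and misses the graph, so near $x$ it lies on one side of it. That side can be read on the tangent cone at $x$, where the upper side is the one containing $e$. It contains $\nu_3$ in case (b), and does not in case (a).

On each side of $\gamma$ the graph is minimal, so the divergence theorem gives
$$I(\psi,\phi)=\int_\gamma\phi\,(\xi_1\cdot m_1+\xi_2\cdot m_2).$$
Here $\xi_i$ is the value of $\xi(\nabla\psi)$ from the side $\pi(\Sigma_i)$, and $m_i$ is the unit normal to $\gamma$ in $\S$ pointing out of this side.

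At $y\in\Gamma$, the vector $m_i$ is orthogonal to $y$ and to $T_y\Gamma$. So $(e,m_i)$ is an orthonormal basis of $(T_y\Gamma)^\perp$, and $\nu_i=\cos\beta\,e-\sin\beta\,m_i$ for some $\beta\in(0,\pi)$. The unit normal to $\Sigma_i$ that points away from the origin is therefore $\sin\beta\,e+\cos\beta\,m_i$. It is also equal to $(\pi(y)-\nabla\psi)/\sqrt{1+|\nabla\psi|^2}$. Taking the product with $m_i$ gives
$$\xi_i\cdot m_i=-\cos\beta=-\nu_i\cdot e.$$
Since $\nu_1+\nu_2=-\nu_3$, we get \eqref{flux}.
\end{proof}

For $\Lambda>0$, say that $x\in N\bs\{0\}$ is \emph{$\Lambda$-exposed} if
$$\log|y|\le\log|x|+\Lambda\dist(\pi(y),\pi(x))\quad\text{for all }y\in N\bs\{0\}.$$
In particular such a point is the last point of $N$ on its ray.

\begin{lem}\label{local}
Let $x$ be $\Lambda$-exposed, and suppose that $x\in E_P$ or that $x$ is a transverse point of $E_Y$. Then there is a subsolution $\psi_x$, on a cap centred at $\pi(x)$, whose graph lies in $N$ and contains all the $\Lambda$-exposed points close to $x$.

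If $x$ is a ridge point, $\psi_x$ is the function of Lemma \ref{junction}. Otherwise $I(\psi_x,\phi)\le0$ for all $\phi\ge0$.
\end{lem}

\begin{proof}
No $C^1$ curve in $N$ can start from $x$ with velocity $x$. Indeed, along such a curve $\log|\cdot|$ would increase by $t+o(t)$, while $\pi$ would move by $o(t)$.

If $x\in E_P$, its sheet lies in $N$, so $x\notin T_xE$. Hence near $x$ the set $E$ is a graph, and $I(\psi_x,\cdot)=0$.

Now let $x\in E_Y$. If $e=\nu_i$, then the vector $x$ is tangent to $\Sigma_i$ and points into it. So $\Sigma_i\not\subset N$, its sheet is radial, and $x$ is a ridge point. Thus one of the two cases of Lemma \ref{junction} occurs. Let $\psi_x=\psi$.

In case (a), we have $\nu_3\cdot e<0$ near $x$, so $I(\psi_x,\phi)\le0$. The points of $\Sigma_3\bs\Gamma$ lie below the graph, so they are not exposed.

In case (b), $\Sigma_3\bs\Gamma$ misses $N$, so near $x$ the set $N$ is exactly the graph. Let $z\in\Sigma_3\bs\Gamma$ be close to $x$. We claim that the half line $\{tz:t\ge1\}$ misses $N$. Near $x$, this holds because $z$ lies above the graph. Away from $x$, it holds because $N$ is compact and misses $\{tx:t>1\}$. By Lemma \ref{ray}, $\pi(z)\in L$. As $L$ is closed, $\gamma\subset L$ near $\pi(x)$. Now \eqref{flux} gives $I(\psi_x,\phi)=\int_\gamma\phi\le\int_L\phi$ on a small cap.
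\end{proof}

\subsection{The envelope of the non-radial part}

The next proposition is the rigorous form of \eqref{idea}.

\begin{pro}\label{env}
Suppose that $N\ne\emptyset$, and let $0<\delta<1$ and $\e>0$. Then there are Lipschitz functions $\eta:\S\to[0,1]$ and $v:\S\to(-\infty,0]$ such that:

$1^\circ$ $\int_\S\big(|\nabla\eta|+1-\eta\big)<\e$;

$2^\circ$ $v(\pi(x))\ge\log|x|$ for all $x\in N\bs\{0\}$;

$3^\circ$ $v$ is a subsolution in an open set containing $\operatorname{spt}\eta\cap\{v>\log\delta\}$.
\end{pro}

\begin{proof}
\emph{Step 1: the exceptional directions.} Let $X$ be the set of points $x\in N$, $|x|\ge\delta$, which lie in $E_T$ or are non-transverse points of $E_Y$. This set is compact. Set $Z=\pi(X)$.

We have $\H^{d-1}(E_T)=0$. On the $(d-1)$-dimensional $C^1$ manifold $E_Y$, the Jacobian of $\pi$ vanishes at the non-transverse points. So the area formula gives $\H^{d-1}(Z)=0$.

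Cover $Z$ by finitely many caps, of radii $s_i$, with $\sum s_i^{d-1}$ small. Take $\eta=\min\eta_i$, where $\eta_i$ is $s_i^{-1}$-Lipschitz, vanishes on the $i$-th cap, and equals 1 outside the double cap. Then $1^\circ$ holds, and there is $\kappa>0$ such that $\eta(\omega)=0$ whenever $\dist(\omega,Z)<3\kappa$. If $Z=\emptyset$, take $\eta=1$, $\kappa=1$ and $\dist(\cdot,Z)=\infty$.

\emph{Step 2: definition of $v$.} The set
$$N'=\{x\in N:|x|\ge\delta,\ \dist(\pi(x),Z)\ge\kappa\}$$
is compact, and consists of points of $E_P$ and transverse points of $E_Y$. The ridge points in $N'$ form a compact set, which is covered by finitely many of the graphs of Lemma \ref{junction}(b). Fix $\Lambda$ larger than their Lipschitz constants, and larger than $\kappa^{-1}\log(1/\delta)$. Define
\be\label{v}
v(\omega)=\max_{x\in N\bs\{0\}}\big[\log|x|-\Lambda\dist(\omega,\pi(x))\big].
\ee
Then $v$ is $\Lambda$-Lipschitz, $v\le0$, and $2^\circ$ holds. It remains to prove that $v$ is a subsolution in the open set
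$$\Omega=\{\omega\in\S:v(\omega)>\log\delta,\ \dist(\omega,Z)>2\kappa\}.$$

Let $M$ be the compact set of $\Lambda$-exposed points of $N'$. Take $\omega\in\Omega$, and let $y$ realize the maximum in \eqref{v}. By the triangle inequality, $y$ is $\Lambda$-exposed. Also $|y|>\delta$, and $\Lambda\dist(\omega,\pi(y))<\log(1/\delta)$, so that $\dist(\omega,\pi(y))<\kappa$. Hence $y\in M$.

\emph{Step 3: subsolutions touching $v$ from below.} By Lemma \ref{local} and compactness, there are finitely many functions $\psi_j=\psi_{x_j}$, $x_j\in M$, and a radius $s>0$, with the following property. Each $y\in M$ lies on the graph of some $\psi_j$ whose domain contains the cap of centre $\pi(y)$ and radius $2s$. By the choice of $\Lambda$, we can arrange that $\operatorname{Lip}\psi_j<\Lambda$ whenever $x_j$ is a ridge point.

Let $\omega\in\Omega$, let $y$ be as in Step 2, and choose such a $\psi_j$. Set $\alpha=\dist(\omega,\pi(y))$. Let $R$ be the rotation of angle $\alpha$, in a 2-plane containing $\omega$ and $\pi(y)$, that sends $\omega$ to $\pi(y)$. It moves every point of $\S$ by at most $\alpha$. On the cap of centre $\omega$ and radius $2s$, define
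$$u_\omega(\zeta)=\psi_j(R\zeta)-\Lambda\alpha.$$
The graph of $\psi_j$ lies in $N$, so \eqref{v} gives $u_\omega\le v$. Moreover $u_\omega(\omega)=v(\omega)$.

We claim that $u_\omega$ is a subsolution. If $x_j$ is not a ridge point, then $I(\psi_j,\phi)\le0$ for all $\phi\ge0$, and this property is invariant under rotations. If $x_j$ is a ridge point, then $\alpha=0$. Otherwise, since $\operatorname{Lip}\psi_j<\Lambda$, we could increase the bracket in \eqref{v} by moving $y$ along the graph of $\psi_j$ towards the direction $\omega$. So in this case $u_\omega=\psi_j$, which is a subsolution.

Finally, let $U\subset\Omega$ be a cap of radius at most $s$. The functions $u_\omega$, $\omega\in U$, are all defined on $U$. They are uniformly bounded and uniformly Lipschitz, and their supremum on $U$ is $v$. By Lemma \ref{sup}, $v$ is a subsolution in $U$, and hence in $\Omega$.
\end{proof}

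\subsection{Proof of the rigidity theorem}

If $N=\emptyset$, Lemma \ref{ray} gives $E\bs\{0\}=K\bs\{0\}$, and therefore $E=K$. We suppose that $N\ne\emptyset$, and look for a contradiction.

A non-radial sheet contains a point at which $\pi$ is a local diffeomorphism from the sheet to $\S$. Since $L$ is closed and $\H^d(L)=0$, we can find $r_0>0$ and a small cap $O$, disjoint from $L$, such that every ray through $O$ contains a point $x\in N$ with $|x|\ge r_0$.

Take $\delta<r_0/2$ and $\e<\H^d(O)$, and let $\eta$ and $v$ be given by Proposition \ref{env}. Set
$$b=(2\delta)^d,\qquad g=(e^{dv}-b)_+,\qquad f=\eta g,\qquad W=\sqrt{1+|\nabla v|^2},$$
and let $P=\{g>0\}$. Then $0\le g\le1$, and almost everywhere
$$\nabla f=g\nabla\eta+d\,\mathbf 1_P\,\eta\,e^{dv}\nabla v.$$

The support of $f$ is a compact subset of $\operatorname{spt}\eta\cap\{v>\log\delta\}$. So we may use $f$ as a test function for $v$:
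\begin{align*}
\int_Lf\ge I(v,f)&=\int_\S g\,\xi(\nabla v)\cdot\nabla\eta+d\int_P\eta\,\frac{e^{dv}|\nabla v|^2+e^{dv}-b}W\\
&\ge-\e+d\int_P\eta\,e^{dv}W-d\,b\,\H^d(\S).
\end{align*}
On the other hand, since $g\le e^{dv}$, the triangle inequality gives
$$\mathcal A(f)\le\int_P\eta\,e^{dv}W+\frac\e d.$$
Combining the two estimates,
\be\label{last}
\mathcal A(f)\le\frac1d\int_Lf+\frac{2\e}d+b\,\H^d(\S).
\ee

By Proposition \ref{env} $2^\circ$, we have $e^{dv}\ge r_0^d$ on $O$. Comparing \eqref{last} with \eqref{bub}, we obtain
$$(r_0^d-b)\big(\H^d(O)-\e\big)\le\int_Of\le\frac{2\e}d+b\,\H^d(\S).$$
The cap $O$ and the number $r_0$ do not depend on $\delta$ or $\e$. Letting $\delta$ and $\e$ tend to 0 gives $r_0^d\,\H^d(O)\le0$, which is absurd. This proves Theorem \ref{rigid}, and with it Theorem \ref{main}.\qed

\begin{rem}
$1^\circ$ The hexagonal network of the introduction is a Plateau hypersurface. So the minimality assumption in Theorem \ref{rigid} cannot be removed.

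$2^\circ$ The proof uses that the non-radial sheets project onto open subsets of the sphere, so that they have an outer envelope. In higher codimension their projections have empty interior, and the argument gives no competitor.
\end{rem}

\end{document}
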